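\documentclass[a4paper]{amsart}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem*{cornt}{Corollary~\ref{cor:nottrivial}}
  \newtheorem*{propinf}{Proposition~\ref{prop:infinite}}
\theoremstyle{definition}
  \newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\trivial}{\emptyset}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that homotopy of Gauss words is non-trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combinatorial versions of the Reidemeister moves generate an equivalence
relation on Gauss words, known as homotopy. Contrary to a conjecture of
Turaev, this relation is non-trivial and has infinitely many classes, as
was first shown by Gibson and by Manturov. We give a one-page proof of
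both facts. Each occurrence of a letter is given a sign according to the
position of the other occurrence, and the signs are added modulo $4$.
\end{abstract}
\maketitle

\section{Introduction}

If we travel once around a virtual knot diagram and write down the names
of the real crossings as we meet them, each name is written twice. A word
with this property is called a Gauss word. The Reidemeister moves give
three moves on Gauss words, and a change of starting point gives a
fourth, the shift move. The equivalence relation generated by all four
moves is called homotopy. Without the shift move it is called open
homotopy.

Turaev introduced these moves in \cite{Turaev:Words} and conjectured that
every Gauss word is open homotopic to the empty word. Gibson
\cite{Gibson} showed that this fails even when the shift move is allowed.
The purpose of this paper is to give a short proof of his two main
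results.

\begin{cornt}
The Gauss word $ABACDCEBED$ is not homotopic to the empty word.
\end{cornt}

\begin{propinf}
Gauss words fall into infinitely many homotopy classes.
\end{propinf}

We give an occurrence of a letter the sign $+1$ or $-1$ according to
whether the \emph{other} occurrence of that letter is in an even or an
odd position. The index of a letter is the sum, modulo $4$, of the signs
lying between its two occurrences. Our invariant $\lambda$ is the number
of letters of index $1$ minus the number of letters of index $-1$. Each
move is checked by a few lines of addition.

Section~\ref{sec:gausswords} recalls the definitions.
Section~\ref{sec:invariant} contains the whole proof of the two results
above and relies on no other work. The last two sections are supplements.
In Section~\ref{sec:openhomotopy} we recover Gibson's further result that
a homotopically trivial word need not be trivial under open homotopy. In
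Section~\ref{sec:freeknots} we identify $\lambda$ with an invariant of
Manturov.

Several proofs of the main results are known. Gibson's uses an invariant
$z$ whose values are formal sums of classes of Gauss phrases, a second
invariant to distinguish those classes, and iterated coverings to obtain
infinitely many examples. We do not use or study these invariants here.
Independently, Manturov \cite{Manturov:freeknots,Manturov:parity} found
non-trivial homotopy classes, which he calls free knots, by means of a
state sum over smoothings of diagrams. For open homotopy there is also a
proof by Gibson and Ito using a finite type invariant \cite{GibsonIto}.

The simplest earlier proof that we know, and the closest to ours, uses
Manturov's integer invariant $l$ \cite{Manturov:cobordism} (see also
\cite{ManturovManturov}). There the letters are divided into even and odd
ones, the odd ones are divided into two types, and both divisions must be
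checked against lists of axioms. The word is then sent to the group
$\langle a,b,b' \mid a^2=b^2=b'^2=1,\ ab=b'a\rangle$, the third move is
treated in cases according to parities and types, and $l$ is read from
the Cayley graph. In \cite{Manturov:freegroup} Manturov restates $l$ as a
signed count of odd letters, referring to \cite{Manturov:cobordism} for
the details of invariance. Nikonov \cite{Nikonov} obtains such a count
from labels in $\Z/4\Z$ given by the universal oriented parity functor of
free knots.

We will see that $l=2\lambda$, so the invariant itself is Manturov's, and
labels modulo $4$ are already present in Nikonov's work. The plan of
summing signs between the two occurrences of a letter, and then counting
letters by the result, is that of Turaev's $u$-polynomial of virtual
strings \cite{Turaev:strings}. Our contribution is the rule for the signs
and the proof that it allows. Because one formula applies to all letters,
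there are no parities or types to track, there is no group, and the third
move is a single calculation with no cases.

\section{Gauss words}\label{sec:gausswords}

A \emph{Gauss word} is a finite sequence of letters in which each letter
that is used occurs exactly twice. Its length is therefore even. We
number its \emph{positions} $1,2,3,\dotsc$ from the left, and by a
\emph{subword} we mean a run of consecutive entries. The empty word is
written $\trivial$. An \emph{isomorphism} of Gauss words is a bijective
renaming of the letters.

Turaev's moves are listed below. Capitals stand for single letters and
$x$, $y$, $z$, $t$ for subwords, which may be empty.
\begin{equation*}
\begin{array}{ll}
\textrm{Shift:}\quad & AxAy \longleftrightarrow xAyA, \\
\textrm{H1:}\quad & xAAy \longleftrightarrow xy, \\
\textrm{H2:}\quad & xAByBAz \longleftrightarrow xyz, \\
\textrm{H3:}\quad & xAByACzBCt \longleftrightarrow xBAyCAzCBt.
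\end{array}
\end{equation*}
\emph{Homotopy} is the equivalence relation generated by isomorphisms and
these four moves. \emph{Open homotopy} is generated by isomorphisms, H1,
H2 and H3.

We call the two-letter subwords displayed in H1, H2 and H3 the
\emph{blocks} of the move. If $D$ is a letter not named in the move, each
block lies either wholly between the two occurrences of $D$ or wholly
outside them.

\section{Homotopy invariant}\label{sec:invariant}

Let $w$ be a Gauss word. The \emph{sign} of an occurrence of a letter is
$(-1)^p$, where $p$ is the position of the other occurrence of the same
letter. For a subword $y$ of $w$, let $[y]\in\Z/4\Z$ be the sum of the
signs in $y$. If $w=xAyAz$, the \emph{index} of $A$ is $n(A)=[y]$. We
define the integer
\begin{equation*}
\lambda(w)=\#\{A \mid n(A)=1\}-\#\{A \mid n(A)=-1\}.
\end{equation*}

\begin{lem}\label{lem:signs}
We have $[w]=0$, and $[AyA]=-[y]$ for any subword $AyA$ of $w$.
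\end{lem}
\begin{proof}
Exactly half of the positions are even, so $[w]=0$. The two signs of $A$
cancel when $y$ has even length and agree when $y$ has odd length. Since
$[y]$ has the same parity as the length of $y$, their sum is $2[y]$
modulo $4$. Hence $[AyA]=3[y]=-[y]$.
\end{proof}

\begin{thm}\label{thm:lambda}
The integer $\lambda$ is preserved by isomorphisms, H1, H2 and H3, and is
negated by the shift move. In particular, $|\lambda|$ is a homotopy
invariant.
\end{thm}
\begin{proof}
The names of the letters play no part in the definition. For each move,
let $w$ be the word on the left and $w'$ the word on the right. Brackets
are always calculated with the signs of $w$.

Consider H1 and H2. Deleting blocks alters positions by even numbers, so
the remaining signs do not change. The two entries of a block have their
other occurrences in adjacent positions, so the signs in a block cancel.
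Thus every remaining letter keeps its index. The deleted letters
contribute $0$ to $\lambda$ in total, because $n(A)=0$ in H1, while in H2
Lemma~\ref{lem:signs} gives
\begin{equation*}
n(A)=[ByB]=-[y]=-n(B).
\end{equation*}

Next consider H3. Let the three blocks begin at positions $p$, $q$ and
$r$, and put $\alpha=(-1)^p$, $\beta=(-1)^q$ and $\gamma=(-1)^r$. The
signs outside the blocks do not change, and those in the blocks are as
follows.
\begin{equation*}
\begin{array}{lcccccccccc}
w:  & x & A & B & y & A & C & z & B & C & t \\
    &   & \beta & \gamma & & \alpha & -\gamma & & -\alpha & -\beta & \\[1ex]
w': & x & B & A & y & C & A & z & C & B & t \\
    &   & -\gamma & -\beta & & \gamma & -\alpha & & \beta & \alpha &
\end{array}
\end{equation*}
The sum over each block is an even number and is negated, so it is
unchanged modulo $4$. Thus the letters other than $A$, $B$ and $C$ keep
their indices. So do these three, since in both words we read off
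\begin{equation*}
n(A)=[y]+\gamma,\qquad n(C)=[z]-\alpha,\qquad
n(B)=[y]+[z]\pm(\alpha-\gamma),
\end{equation*}
and $\alpha-\gamma$ is even.

Finally, the shift move changes the parity of the position of every
entry, and so reverses every sign. This negates the index of each letter
other than $A$. The index of $A$ is $[x]$ in $w$ and $-[y]$ in $w'$. By
Lemma~\ref{lem:signs}, $0=[AxA]+[y]=-[x]+[y]$, so this index is negated
too. Hence $\lambda(w')=-\lambda(w)$.
\end{proof}

\begin{ex}\label{ex:counter}
Let $v$ be the word $ABACDCEBED$, which is the example used in
\cite{Gibson}. Its signs are
\begin{equation*}
\begin{array}{cccccccccc}
A & B & A & C & D & C & E & B & E & D \\
- & + & - & + & + & + & - & + & - & -
\end{array}
\end{equation*}
The letters $A$, $B$, $C$ and $E$ have index $1$, and $D$ has index $0$.
Therefore $\lambda(v)=4$.
\end{ex}

As $\lambda(\trivial)=0$, we obtain the first result.

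\begin{cor}\label{cor:nottrivial}
The Gauss word $ABACDCEBED$ is not homotopic to the empty word.
\end{cor}

\begin{prop}\label{prop:infinite}
Gauss words fall into infinitely many homotopy classes.
\end{prop}
\begin{proof}
For $k\geq 0$, let $v_k$ be the concatenation of $k$ copies of $v$
written in disjoint alphabets. Each copy is preceded by an even number of
entries, so it has the same signs and indices as $v$. Thus
$\lambda(v_k)=4k$, and by Theorem~\ref{thm:lambda} no two of the $v_k$
are homotopic.
\end{proof}

\section{Open homotopy}\label{sec:openhomotopy}

Theorem~\ref{thm:lambda} already shows that the two kinds of homotopy
differ, because $\lambda$ takes the values $4$ and $-4$ on $v$ and its
shift. Gibson showed that they differ even on the class of the empty
word. This also has a short proof.

Call the letter $A$ in $xAyAz$ \emph{even} or \emph{odd} according to the
length of $y$, that is, according to $n(A)$ modulo $2$. Say that $B$ is
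\emph{inside} $A$ if both occurrences of $B$ lie in $y$. Let
$\mu(w)\in\Z/2\Z$ be the number of pairs consisting of an even letter and
an odd letter inside it. This count is suggested by Gibson's invariants
$z_o$ and $S_m$ \cite{Gibson}. It should also be compared with the degree
$4$ invariant of \cite{GibsonIto}, and we do not claim that it differs
from that invariant.

\begin{thm}
Open homotopic Gauss words have the same value of $\mu$.
\end{thm}
\begin{proof}
By the proof of Theorem~\ref{thm:lambda}, a letter which survives H1, H2
or H3 keeps its parity.

The letter deleted by H1 is even and has nothing inside it, so it belongs
to no counted pair. The two letters deleted by H2 have the same parity,
so they do not form a counted pair with each other. Any third letter
forms a counted pair with both of them or with neither.

The move H3 can affect only pairs taken from $A$, $B$ and $C$. On the
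left, none of these letters is inside another. On the right, $A$ and $C$
are inside $B$, and there are no other such pairs. If $B$ is odd, neither
pair is counted. If $B$ is even, the lengths of $y$ and $z$ have the same
parity. Then so do $A$ and $C$, and both pairs are counted or neither is.
\end{proof}

\begin{ex}
Let $w$ be $ABCDCAEBDE$. Its odd letters are $B$ and $C$, and the only
counted pair is $C$ inside $A$. So $\mu(w)=1$, and $w$ is not open
homotopic to $\trivial$. However, a shift move, two H2 moves and an H1
move give
\begin{equation*}
w\longrightarrow BCDCAEBDEA\longrightarrow BCDCBD\longrightarrow DD
\longrightarrow\trivial .
\end{equation*}
Gibson's example $ABACDCBD$ also has $\mu=1$, its only counted pair being
$C$ inside $B$.
\end{ex}

\section{Free knots}\label{sec:freeknots}

We finish by justifying the attribution of $\lambda$ made in the
introduction. Two letters are \emph{linked} if their occurrences
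alternate. Let $A$ be an odd letter whose first occurrence is at position
$p$, and let $e$ be the number of even letters linked with $A$. In
\cite[Section~2.1]{Manturov:freegroup}, $A$ is said to be of the first
sort if $p+e$ is odd and of the second sort otherwise. The invariant $l$
is twice the number of letters of the first sort minus twice the number
of the second sort.

\begin{prop}
For every Gauss word $w$ we have $l(w)=2\lambda(w)$.
\end{prop}
\begin{proof}
Even letters have even index and contribute to neither side. Let $A$, $p$
and $e$ be as above, with $w=xAyAz$. The entry at position $j$ has sign
$(-1)^j$ if its letter is odd and $-(-1)^j$ if its letter is even. As $y$
has odd length, the sum of $(-1)^j$ over its positions is $(-1)^{p+1}$.
Each occurrence of an even letter in $y$ changes this sum by $2$ modulo
$4$, and the number of such occurrences has the same parity as $e$. So
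$n(A)=(-1)^{p+1+e}$, which is $1$ for the first sort and $-1$ for the
second.
\end{proof}

\end{document}
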